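\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title[Supercritical Schr\"odinger equations]{Optimal decay of the potential for supercritical Schr\"odinger equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We look for positive solutions of the Schr\"odinger equation
\[
-\Delta u+Vu=u^p,\quad x\in\R^N,\qquad \tfrac{N+2}{N-2}<p<\tfrac{N+1}{N-3},
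\]
with a bounded potential $V\ge0$. D\'avila, del Pino, Musso and Wei left open whether $V=o(|x|^{-2})$ guarantees solutions in this range. We show that it does not: for $N=3$ and every $p>5$ there is a potential $V=O(|x|^{-\mu})$, $\mu>2$, which admits no positive solution. For $N\ge4$ we prove that the bound $V=O(|x|^{-\mu})$ guarantees a positive solution $u=O(|x|^{-2/(p-1)})$ if and only if $\mu\ge N-4/(p-1)$. The proofs combine penalization, barrier functions and a monotonicity formula.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with positive solutions of the Schr\"odinger equation
\begin{equation}\label{eq}
-\Delta u+Vu=u^p,\quad x\in\R^N,
\end{equation}
where $N\ge3$, $p>\frac{N+2}{N-2}$, and $V\ge0$ is bounded and vanishes at infinity. If $V=U-E$, a solution of \eqref{eq} gives the standing wave $e^{-iEt}u(x)$ of
\[
i\partial_t\psi=-\Delta\psi+U(x)\psi-|\psi|^{p-1}\psi .
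\]

When $p<\frac{N+2}{N-2}$, vanishing potentials can be treated by the penalization method of del Pino and Felmer \cite{dPF}. Moroz and Van Schaftingen \cite{MVS} used it to obtain semiclassical states for potentials of arbitrarily fast decay. An, Peng and Xie \cite{APX} developed a version for the fractional Laplacian.

When $p>\frac{N+2}{N-2}$, much less is known. The basic result is due to D\'avila, del Pino, Musso and Wei \cite{DPMW}. They proved that if
\begin{equation}\label{o2}
V(x)=o(|x|^{-2})\quad\text{as }|x|\to\infty,
\end{equation}
$N\ge4$ and $p>\frac{N+1}{N-3}$, then \eqref{eq} has a continuum of small positive solutions, which decay like $|x|^{-2/(p-1)}$. For the remaining supercritical exponents, and so for every $p>5$ in dimension three, they needed one of the following additional hypotheses:
\begin{itemize}
\item $V$ is even in each variable;
\item $V=O(|x|^{-\mu})$ with $\mu>N$;
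\item $V$ is asymptotic to a nonzero homogeneous function $f(x/|x|)|x|^{-\mu}$ with $N-\frac4{p-1}<\mu\le N$.
\end{itemize}
They left open whether \eqref{o2} alone is enough. In the related Dirichlet problem on an exterior domain, solutions exist for all supercritical exponents \cite{DPMW2}. The construction of \cite{DPMW} was later carried over to quasilinear and fractional equations \cite{CW,ACGW}, but we know of no answer to the question.

Here we answer it in the negative, and for $N\ge4$ we find the decay rate that has to replace \eqref{o2}. There are two main obstacles. First, when $V$ has no symmetry and no asymptotic profile, nothing confines the centre of the solution, so all estimates must be uniform in that centre. Second, a nonexistence proof must control all solutions, and for supercritical $p$ there is no Liouville theorem on which to base pointwise bounds.

Our starting point is the scheme of \cite{APX}, which goes back to \cite{dPF,MVS}. One replaces $u^p$ by $\min\{u^p,Pu\}$, where $P$ is a potential of Hardy type, and solves the modified problem. A comparison with global barriers built from powers of $|x|$ then shows that $u^{p-1}\le P$. In \cite{APX} the penalization compensates for slow decay at infinity. Here it removes the supercritical growth, and lets us work in an integral norm in which the effect of $V$ is small wherever the centre lies.

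Throughout the paper we assume
\begin{equation}\label{range}
\frac{N+2}{N-2}<p<\frac{N+1}{N-3}\qquad(5<p<\infty\text{ if }N=3),
\end{equation}
and we write $\jb x=(1+|x|^2)^{1/2}$,
\[
m=\frac2{p-1},\quad \theta=N-2-2m,\quad \nu=\frac{N-2}2=m+\frac\theta2,\quad \ell=m(m+\theta),\quad c_*=\ell^{\frac1{p-1}} .
\]
Condition \eqref{range} says exactly that $0<\theta<1$. The hypotheses on the potential are

\smallskip
$(V_1)$ $V\in L^\infty(\R^N)$ and $V\ge0$;

$(V_2)$ $V(x)=O(|x|^{-\mu})$ as $|x|\to\infty$.

\smallskip
\noindent We prove the following two theorems.

\begin{theorem}\label{th1}
Assume \eqref{range}, $(V_1)$ and $(V_2)$, with
\[
\mu\ge N-\frac4{p-1},\qquad\text{or with}\qquad N=3\ \text{ and }\ \mu>\frac52-\frac2{p-1}.
\]
Then for every small $\e>0$, equation \eqref{eq} has a solution $u_\e$ such that
\[
0<u_\e\le2\e^{m},\qquad \lim_{|x|\to\infty}|x|^mu_\e(x)=c_* .
\]
The set of these solutions has the cardinality of the continuum.
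\end{theorem}

\begin{theorem}\label{th2}
Assume \eqref{range}.

(i) If $N=3$, there are $\mu>2$ and a smooth $V$ satisfying $(V_1)$ and $(V_2)$ for which \eqref{eq} has no positive solution in $C^2(\R^3)$.

(ii) If $N\ge4$ and $2<\mu<N-\frac4{p-1}$, there is a smooth $V$ satisfying $(V_1)$ and $(V_2)$ for which \eqref{eq} has no positive solution in $C^2(\R^N)$ with $u(x)=O(|x|^{-m})$ at infinity.
\end{theorem}

\begin{remark}
Theorem \ref{th2}(i) assumes nothing about the size, decay or energy of the solution, so it settles the question of \cite{DPMW}. For $N\ge4$ the two theorems give the exact threshold, endpoint included, for solutions with the decay considered in \cite{DPMW}. Three matters are not decided here: solutions of slower decay when $N\ge4$, the exponent $p=\frac{N+1}{N-3}$, and the exact threshold when $N=3$. The last lies in $(2,\frac52-\frac2{p-1}]$, and so it is strictly smaller than $N-\frac4{p-1}$.
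\end{remark}

\begin{remark}
As in \cite{DPMW}, we build solutions near dilations and translations of the radial solution $w$ of $-\Delta w=w^p$. Their centre $\xi$ is governed by $\int V w^2(\cdot-\xi)$. We do not expand the reduced problem. We show instead that it is exactly a gradient, although the energy is infinite, and we study it only for large $|\xi|$. In dimension three this last step imitates the classical proof of the $\cos\pi\rho$ theorem for entire functions \cite[Chapter 3]{Boas}.

Nonexistence comes from the identity $\int\partial_1V\,u^2=0$, an obstruction of the kind used in \cite{EL}. A nonzero potential that vanishes at infinity cannot be monotone in $x_1$. We push the failure of monotonicity into a thin cone, and prove that no solution gives that cone enough weight.
\end{remark}

Section 2 solves the penalized problem, up to $N$ Lagrange multipliers, for every position of the centre. Section 3 selects the centre. In Section 4 we remove the penalization and the multipliers, which proves Theorem \ref{th1}. Section 5 contains the a priori estimates and the proof of Theorem \ref{th2}.

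\section{The penalized problem}

In Sections 2--4 the hypotheses of Theorem \ref{th1} are in force. After decreasing $\mu$, we may suppose that $a:=\mu-2$ satisfies
\[
a=\theta,\qquad\text{or}\qquad N=3\ \text{ and }\ \theta/2<a<\theta .
\]
Then $\nu<m+a\le m+\theta<N-2$. We fix $\tau\in(\nu,m+a)$ and $q\in(N,N/a)$, and put $\iota=m+a-\tau>0$.

Let $A_1=B_2$ and $A_r=B_{2r}\setminus B_r$ for $r=2,4,8,\dots$. Denote by $L^s_\sigma$ the space with norm
\[
\|f\|_{s,\sigma}=\sup_{r=1,2,4,\dots}r^{\sigma-N/s}\|f\|_{L^s(A_r)},
\]
and set $X=L^q_\nu$, $Y=L^{q/2}_{\tau+2}$. Let $G=(-\Delta)^{-1}$ be the Newtonian potential. H\"older's inequality on each $A_r$ gives the continuous embeddings $L^\infty_\nu\subset X$ and $Y\subset L^{2N/(N+2)}$. It also shows that $\int f\phi$ is continuous on $Y\times L^\infty_\nu$, and that $G:Y\to L^\infty_\tau\cap\dot H^1$ is bounded.

Our barriers are powers of $d=(b^2+|y-y_0|^2)^{1/2}$, $b>0$. For $0<\sigma<N-2$, a direct computation and the comparison principle give
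\begin{equation}\label{bar}
-\Delta d^{-\sigma}\ge\sigma(N-2-\sigma)d^{-\sigma-2},\qquad G(d^{-\sigma-2})\le C_\sigma d^{-\sigma}.
\end{equation}

\subsection{The limiting equation}

Let $w$ be the radial solution of $-\Delta w=w^p$ with $w(0)=1$. It is classical that $w>0$, $w'<0$ for $r>0$, and $r^mw(r)\to c_*$; see \cite{GNW}. Hence $w\asymp\jb y^{-m}$ and $|D^jw|\le C\jb y^{-m-j}$ for $j=1,2$. Put
\[
Q=pw^{p-1},\qquad \cL=-\Delta-Q .
\]

As a function of $t=\log r$, $\psi=r^mw$ solves $\psi''+\theta\psi'-\ell\psi+\psi^p=0$. Since $(p-1)\ell=2m+2\theta>\theta^2/4$, the linearization at $c_*$ has nonreal roots $\kappa,\bar\kappa$ with real part $-\theta/2$. In particular $\psi\to c_*$ exponentially. Therefore $\psi-c_*$, and also $r^mz$ for any radial solution $z$ of $\cL z=0$, solves an equation
\[
f''+\theta f'+\big((p-1)\ell+O(e^{-ct})\big)f=0 .
\]
By Levinson's theorem \cite[Chapter 3, Theorem 8.1]{CL}, every nonzero real solution of such an equation satisfies
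\begin{equation}\label{amp}
f=\operatorname{Re}(\alpha r^\kappa)+o(r^{-\theta/2})\quad\text{with a unique }\alpha\in\mathbb C\setminus\{0\}.
\end{equation}
We call $\alpha$ the amplitude of $f$.

Let $z_1=mw+rw'$, and let $z_2$ be a radial solution of $\cL z=0$ in $r>0$ with $r^{N-1}(z_1'z_2-z_1z_2')=1$. Both are $O(r^{-\nu})$ at infinity, and $z_2$ behaves like a nonzero multiple of $r^{2-N}$ at the origin. Fix a radial $\chi\in C_c^\infty$ such that $\zeta_i=\chi\,\partial_iw$ satisfies $\int\zeta_i\,\partial_jw=\delta_{ij}$. A bar denotes the mean over spheres centred at the origin.

\begin{lemma}\label{lin}
There is a bounded linear map $\cT:Y\to L^\infty_\nu$ with the following properties.

(1) For $\phi=\cT f$ there are real numbers $c_i$ and $\beta$ such that
\begin{equation}\label{lineq}
\cL\phi=f+\sum_ic_i\zeta_i,\qquad\int\zeta_i\phi=0,\qquad \bar\phi=\beta z_2+o(r^{-\nu}).
\end{equation}

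(2) $\int f_1\cT f_2=\int f_2\cT f_1$ for all $f_1,f_2\in Y$.

(3) $\cT=G+\cK G$, where $\cK:L^q_\tau\to L^\infty_\nu$ is bounded.
\end{lemma}

\begin{proof}
For the radial part, set
\[
\bar\phi(r)=z_2(r)\int_0^rz_1\bar f\,s^{N-1}ds+z_1(r)\int_r^\infty z_2\bar f\,s^{N-1}ds .
\]
Then $\cL\bar\phi=\bar f$, and the kernel is symmetric. Since $\nu+\tau+2>N$ and $q/2>N/2$, we have $\|\bar\phi\|_{\infty,\nu}\le C\|f\|_Y$ and the last condition in \eqref{lineq}.

Let $\mathcal H$ be the space of $\phi\in\dot H^1$ with $\bar\phi=0$. On $\mathcal H$, Hardy's inequality holds with the constant $\nu^2+N-1=N^2/4$. Moreover
\[
\lim_{|y|\to\infty}|y|^2Q=(m+2)(m+\theta)<N^2/4,
\]
because the two factors are different and have sum $N$. So the form of $\cL$ on $\mathcal H$ is a compact perturbation of a coercive form.

The function $z=-w'>0$ satisfies $\cL z=-(N-1)r^{-2}z$. For $\phi\in\mathcal H\cap C_c^\infty(\R^N\setminus\{0\})$ this gives
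\[
\int|\nabla\phi|^2-Q\phi^2=\int z^2|\partial_r(\phi/z)|^2+\int r^{-2}\big(|\nabla_{S}\phi|^2-(N-1)\phi^2\big),
\]
where $\nabla_S$ is the gradient on $S=S^{N-1}$. Both terms on the right are nonnegative. By density and Fatou's lemma, both vanish on the kernel of $\cL$ in $\mathcal H$. Hence that kernel is spanned by the $\partial_iw$, which belong to $\mathcal H$ since $m+1>\nu$.

Take $c_i=-\int f\partial_iw$. The Fredholm alternative gives a unique $\phi^\perp\in\mathcal H$ with $\cL\phi^\perp=f-\bar f+\sum c_i\zeta_i$ and $\int\zeta_i\phi^\perp=0$. The map $f\mapsto\phi^\perp$ is symmetric, and $\|\phi^\perp\|_{L^{2N/(N-2)}}\le C\|f\|_Y$. Local elliptic estimates for $r^\nu\phi^\perp(r\,\cdot)$ give $\|\phi^\perp\|_{\infty,\nu}\le C\|f\|_Y$. Thus $\cT f=\bar\phi+\phi^\perp$ satisfies (1) and (2).

By \eqref{amp}, no nontrivial combination of $z_1$ and $z_2$ is $o(r^{-\nu})$. So $\cT f$ is the only bounded solution of \eqref{lineq} with $\phi-\bar\phi\in\mathcal H$. Define
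\[
\cK h=\cT(Qh)-\sum_i\Big(\int\zeta_ih\Big)\partial_iw .
\]
Then $Gf+\cK Gf$ is such a solution, which proves (3).
\end{proof}

\subsection{Barriers for the rescaled potential}

For $0<\e<1/4$ and $\xi\in\R^N$, the substitution $u(x)=\e^mv(\e x-\xi)$ turns \eqref{eq} into
\begin{equation}\label{res}
-\Delta v+W_\xi v=v^p,\qquad W_\xi(y)=\e^{-2}V\Big(\frac{y+\xi}\e\Big).
\end{equation}
Let $\mathcal W_\e$ be the convex hull of $\{W_\xi:\xi\in\R^N\}$. For $W\in\mathcal W_\e$ put $\delta(W)=\|G(Ww)\|_{q,\tau}$. In this section constants do not depend on $\e$, $\xi$ or $W$.

\begin{lemma}\label{barlem}
Let $d=(\e^2+|y+\xi|^2)^{1/2}$ and $\Lambda=\{d\le\jb\xi/2\}$. For $\sigma\in\{m,\nu\}$,
\begin{equation}\label{bar1}
G\big(W_\xi\jb\cdot^{-\sigma}\big)\le C\e^a\big(\jb\xi^{-\iota}\jb y^{-\tau}+\mathbf 1_\Lambda\, d^{-a}\jb y^{-\sigma}\big).
\end{equation}
Moreover $\delta(W_\xi)\le C\e^a\jb\xi^{-\iota}$, and every $W\in\mathcal W_\e$ satisfies
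\begin{equation}\label{bar2}
G\big(W\jb\cdot^{-\sigma}\big)\le C\jb y^{-\sigma},\qquad\delta(W)\le C\e^a .
\end{equation}
\end{lemma}

\begin{proof}
We have $W_\xi\le C\e^ad^{-2-a}$. Outside $\Lambda$, $3d\ge\max\{\jb y,\jb\xi\}$, so
\[
W_\xi\jb y^{-\sigma}\le C\e^a\jb\xi^{-\iota}\jb y^{-\tau-2}.
\]
By \eqref{bar}, this part of the source contributes at most the first term in \eqref{bar1}.

In $\Lambda$ we have $\jb y\asymp\jb\xi\ge d$, so the source is at most $C\e^a\min\{\jb\xi^{-\sigma}d^{-2-a},d^{-2-a-m}\}$. By \eqref{bar}, its potential is at most
\[
C\e^a\min\{\jb\xi^{-\sigma}d^{-a},\,d^{-a-m}\}.
\]
Using the first bound in $\Lambda$ and the second outside $\Lambda$, we get \eqref{bar1}.

Since $aq<N$, we have $\|d^{-a}\|_{L^q(\Lambda)}\le C\jb\xi^{N/q-a}$, which gives the bound on $\delta(W_\xi)$. Finally, \eqref{bar2} follows from $d\ge\e$ and convexity.
\end{proof}

Let $G_W$ be the Green operator of $-\Delta+W$. Since $W\ge0$, the comparison principle shows that its kernel lies between $0$ and that of $G$. Also $G-G_W=GWG_W=G_WWG$. We set
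\begin{equation}\label{hW}
h_W=G_W(Ww),\qquad\text{so that}\qquad 0\le h_W\le G(Ww)\le Cw .
\end{equation}

\subsection{The penalized equation}

Define the penalization potential and the penalized nonlinearity by
\[
P=(2w)^{p-1}\asymp\jb y^{-2},\qquad g(y,t)=\min\{t_+^p,\,P(y)t_+\},
\]
and let $\cN(\phi)=g(y,w+\phi)-w^p-Q\phi$.

For $|\phi|\le w/2$ we have $|\partial_\phi\cN|\le Cw^{p-2}|\phi|$. Thanks to the penalization, $|\partial_\phi\cN|\le Cw^{p-1}$ for almost every $\phi\in\R$, so the first bound also holds for $|\phi|>w/2$. Since $w^{p-2}\asymp\jb y^{m-2}$ and $2\nu-m=m+\theta>\tau$, H\"older's inequality gives
\begin{equation}\label{quad}
\|\cN(\phi_1)-\cN(\phi_2)\|_Y\le C\big(\|\phi_1\|_X+\|\phi_2\|_X\big)\|\phi_1-\phi_2\|_X\quad\text{for all }\phi_1,\phi_2\in X .
\end{equation}

\begin{proposition}\label{pen}
For small $\e$ and every $W\in\mathcal W_\e$ there is $\phi=\phi_W\in L^\infty_\nu$ such that
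\begin{equation}\label{fix}
\phi=\cT\rho,\qquad\rho=\cN(\phi)-W(w+\phi),
\end{equation}
and
\begin{gather}
\|\phi_W\|_X+\|\phi_W+h_W\|_{\infty,\nu}\le C\delta(W),\label{est}\\
\|\phi_W-\phi_{W'}\|_{\infty,\nu}\le C\|(W-W')w\|_Y .\label{lip}
\end{gather}
In particular, $v=w+\phi_W$ solves the penalized equation
\begin{equation}\label{peq}
-\Delta v+Wv=g(y,v)+\sum_ic_i\zeta_i .
\end{equation}
\end{proposition}

\begin{proof}
On $L^\infty_\nu$ the operator $1+GW$ has the inverse $1-G_WW$, whose norm is at most $C$ by \eqref{bar2}. Since $\jb y^{-\nu}\le Cw$, the operator $\cK GW$ has norm at most $C\delta(W)\le C\e^a$. Hence $1+\cT W=1+GW+\cK GW$ has a uniformly bounded inverse, and
\[
\cT_W=(1+\cT W)^{-1}\cT:Y\to L^\infty_\nu
\]
is uniformly bounded.

From $h_W+G(Wh_W)=G(Ww)$ we get $\cT(Ww)-(1+\cT W)h_W=\cK h_W$. Together with \eqref{hW}, this yields
\[
\|\cT_W(Ww)-h_W\|_{\infty,\nu}+\|\cT_W(Ww)\|_X\le C\delta(W).
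\]
By \eqref{quad}, the map $\phi\mapsto\cT_W(\cN(\phi)-Ww)$ is a contraction of a small fixed ball of $X$. Its fixed point lies in $L^\infty_\nu$ and satisfies \eqref{fix} and \eqref{est}. Finally,
\[
\phi_W-\phi_{W'}=\cT_W\big[\cN(\phi_W)-\cN(\phi_{W'})-(W-W')(w+\phi_{W'})\big].
\]
Here $|w+\phi_{W'}|\le Cw$ by \eqref{hW} and \eqref{est}. So \eqref{lip} follows from \eqref{quad}.
\end{proof}

\section{Location of the penalized solutions}

In this section $\e$ is small and fixed, and constants may depend on it. Let $\mathfrak N(\phi)=\int_0^\phi\cN(t)\,dt$. With $\phi$ and $\rho$ as in \eqref{fix}, define
\begin{gather*}
\Psi(W)=\int\Big(\frac12\rho\phi-\mathfrak N(\phi)+W\Big(w\phi+\frac12\phi^2\Big)\Big),\\
\Gamma(\xi)=\int W_0(x)\big(w^2(x-\xi)-w^2(x)\big)\,dx,\qquad
\Phi(\xi)=\Psi(W_\xi)+\frac12\Gamma(\xi).
\end{gather*}
The integrals converge absolutely, because $m<\nu<m+a$ and $\theta<1$. We write $v_\xi=w+\phi_{W_\xi}$.

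\begin{lemma}\label{grad}
The function $\Phi$ is differentiable, and $\nabla\Phi(\xi)=-\int W_\xi\,v_\xi\nabla v_\xi$.
\end{lemma}

\begin{proof}
Fix $\xi$. For $|e|\le1$ and $t\in[0,1]$ let $W^t=(1-t)W_\xi+tW_{\xi+e}$. Let $\phi_t,\rho_t$ correspond to $W^t$, and put $k_t=w\phi_t+\phi_t^2/2$. By \eqref{lip} and \eqref{quad}, $\phi_t$ is Lipschitz in $t$ with values in $L^\infty_\nu$, and $\rho_t$ is Lipschitz with values in $Y$. The symmetry of $\cT$ gives
\[
\frac12\int(\rho_t\phi_t-\rho_s\phi_s)=\frac12\int(\rho_t+\rho_s)(\phi_t-\phi_s)=\int\rho_s(\phi_t-\phi_s)+O(|t-s|^2).
\]
Expanding the other terms of $\Psi$, we find
\[
\Psi(W^t)-\Psi(W^s)=\int\big(\rho_s-\cN(\phi_s)+W^s(w+\phi_s)\big)(\phi_t-\phi_s)+\int(W^t-W^s)k_t+O(|t-s|^2).
\]
The first integral is zero by \eqref{fix}. Hence
\[
\Psi(W_{\xi+e})-\Psi(W_\xi)=\int_0^1\!\!\int W_\xi(y)\big(k_t(y-e)-k_t(y)\big)\,dy\,dt .
\]

We have $|\Delta\phi_t|\le C_\xi\jb y^{-\nu-2}$. So the $\phi_t$ are bounded in $C^{1,1/2}_{\rm loc}$, and $|\nabla\phi_t|\le C_\xi\jb y^{-\nu-1}$. As $e\to0$, $\|(W_{\xi+e}-W_\xi)w\|_Y\to0$, because translations are continuous in $L^{q/2}_{\rm loc}$ and $\tau<m+a$. By \eqref{lip}, $\phi_t\to\phi_0$ in $C^1_{\rm loc}$, uniformly in $t$. Dominated convergence shows that $\xi\mapsto\Psi(W_\xi)$ has gradient $-\int W_\xi\nabla k_0$. Since $\nabla\Gamma=-\int W_\xi\nabla w^2$, the lemma follows.
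\end{proof}

\begin{lemma}\label{psi}
$\Psi(W_\xi)\to0$ as $|\xi|\to\infty$.
\end{lemma}

\begin{proof}
By \eqref{fix},
\[
\Psi(W_\xi)=\int\Big(\frac12\cN(\phi)\phi-\mathfrak N(\phi)\Big)+\frac12\int W_\xi w\phi .
\]
Since $q>3$ and $\nu>m$, the first integral is bounded by $C\int w^{p-2}|\phi|^3\le C\|\phi\|_X^3\le C\jb\xi^{-3\iota}$. For the second, \eqref{bar1}, \eqref{hW} and \eqref{est} give
\[
W_\xi w|\phi|\le C\jb{y+\xi}^{-2-a}\jb y^{-m-\nu}+C\jb{y+\xi}^{-2-2a}\jb y^{-2m}.
\]
In each product the two decay rates add up to more than $N$, because $a>\theta/2$. So both integrals tend to zero.
\end{proof}

The next lemma is the place where the thresholds of Theorem \ref{th1} appear.

\begin{lemma}\label{gam}
Let $I=\int W_0w^2\in[0,\infty]$. There are $R_n\to\infty$ such that $\Gamma\to-I$ uniformly on the spheres $|\xi|=R_n$.
\end{lemma}

\begin{proof}
\textsf{Case 1: $a=\theta$.} Here $W_0\le C\jb x^{2m-N}$.

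Suppose $I<\infty$, and let $0<\eta<1/2$. The ball $|x-\xi|\le\eta|\xi|$ contributes at most $C\eta^{N-2m}$ to $\int W_0w^2(\cdot-\xi)$. Outside this ball $w(x-\xi)\le C_\eta w(x)$, so the remaining part tends to zero by dominated convergence. Thus $\Gamma(\xi)\to-I$.

Suppose $I=\infty$. Then
\begin{align*}
\Gamma(\xi)+\int_{|x|\le2|\xi|}W_0w^2&\le C\int_{|x|\le2|\xi|}|x|^{2m-N}|x-\xi|^{-2m}+C|\xi|\int_{|x|>2|\xi|}|x|^{-N-1}\le C,
\end{align*}
and so $\Gamma(\xi)\to-\infty$.

\smallskip
\textsf{Case 2: $N=3$ and $\theta/2<a<\theta$.} Now $2m=1-\theta<1$. Let $k(t)=w(t)^2$. Since $k$ decreases,
\[
\max_{|\xi|=R}\Gamma(\xi)\le\gamma(R):=\int W_0(x)\big[k\big(\big||x|-R\big|\big)-k(|x|)\big]\,dx .
\]
The mean of $k(|t-R|)$ over $R\in[R_0,2R_0]$ is at most $C\max\{t,R_0\}^{-2m}$. If $I<\infty$, dominated convergence shows that the mean of $\gamma$ over $[R_0,2R_0]$ tends to $-I$. As $\Gamma\ge-I$, we are done.

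Let $I=\infty$, and fix $s\in(\theta-a,\theta/2)$. Put $j(\varrho)=|1-\varrho|^{-2m}-1$. Euler's Beta integral and the reflection formula give
\[
\int_0^\infty j(\varrho)\frac{d\varrho}{\varrho^{1+s}}=\mathrm B(-s,\theta)+\mathrm B(2m+s,\theta)=\mathrm B(2m+s,\theta)\Big(1-\frac{\sin\pi(2m+s)}{\sin\pi s}\Big).
\]
This is negative, because $s<2m+s<1-s$. Since $j>0$ on $(0,2)$ and $j<0$ on $(2,\infty)$,
\begin{equation}\label{tail}
\int_{\varrho_0}^\infty j(\varrho)\frac{d\varrho}{\varrho^{1+s}}<0\qquad\text{for every }\varrho_0\ge0 .
\end{equation}
We claim that there is $c>0$ such that, for all large $R_0$ and all $t\ge0$,
\begin{equation}\label{mel}
\int_{R_0}^\infty\big[k(|t-R|)-k(t)\big]\frac{dR}{R^{1+s}}\le-c\,k(t)\max\{t,R_0\}^{-s}.
\end{equation}

Choose $\varrho_1$ so that $k(R-t)\le k(t)/2$ whenever $R\ge\varrho_1\max\{t,1\}$. This proves \eqref{mel} for $t\le R_0/\varrho_1$. If $t>R_0/\varrho_1$, then $t$ is large, and the left side of \eqref{mel} equals
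\[
k(t)\,t^{-s}\int_{R_0/t}^\infty j_t(\varrho)\frac{d\varrho}{\varrho^{1+s}},\qquad j_t(\varrho)=\frac{k(t|1-\varrho|)}{k(t)}-1 .
\]
We have $|j_t|\le C\varrho$ for $\varrho\le1/2$, and $|j_t|\le C(1+|1-\varrho|^{-2m})$ for all $\varrho$. So $j_t\to j$ in $L^1(\varrho^{-1-s}d\varrho)$ as $t\to\infty$. Now \eqref{mel} follows from \eqref{tail} on the compact interval $0\le\varrho_0\le\varrho_1$.

The same bounds justify Fubini's theorem, since $\int W_0\jb x^{-2m-s}<\infty$ for $s>\theta-a$. Therefore
\[
sR_0^s\int_{R_0}^\infty\gamma(R)\frac{dR}{R^{1+s}}\le-cs\int_{B_{R_0}}W_0w^2\to-\infty\quad\text{as }R_0\to\infty .
\]
The left side is an average of $\gamma$ over $[R_0,\infty)$. Hence $\gamma(R_n)\to-\infty$ along some sequence $R_n\to\infty$.
\end{proof}

\begin{proposition}\label{crit}
The function $\Phi$ has a critical point $\xi_\e$.
\end{proposition}

\begin{proof}
By Lemmas \ref{psi} and \ref{gam}, $\Phi\to-I/2$ uniformly on the spheres $|\xi|=R_n$. If $\Phi$ is not constant, it takes a value different from $-I/2$. For large $n$, its maximum or its minimum over $\overline{B_{R_n}}$ is then attained in the interior.
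\end{proof}

\section{Return to the original equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\xi=\xi_\e$, $W=W_\xi$, $\phi=\phi_W$ and $v=w+\phi$.

\smallskip
\textsf{Step 1: the penalization is inactive.} By \eqref{hW}, \eqref{est} and \eqref{bar2},
\[
v\le w-h_W+C\e^a\jb y^{-\nu}\le2w
\]
for small $\e$. So $v_+^{p-1}\le P$ and $g(y,v)=v_+^p$.

\smallskip
\textsf{Step 2: the multipliers vanish.} Multiply \eqref{peq} by $\partial_jv$ and integrate over $B_R$. Since $|v|+|y||\nabla v|=O(|y|^{-m})$, the boundary terms are $O(R^{\theta-1})$ and tend to zero. By Lemma \ref{grad},
\[
\sum_ic_i\int\zeta_i\,\partial_jv=\int Wv\,\partial_jv=-\partial_j\Phi(\xi)=0 .
\]
Also $\int\zeta_i\partial_jv=\delta_{ij}-\int\phi\,\partial_j\zeta_i=\delta_{ij}+O(\e^a)$. Hence all $c_i$ are zero.

Now $(-\Delta+W)v=v_+^p\ge0$ and $|y|^mv\to c_*$, so $v>0$ by the maximum principle. Thus $v$ solves \eqref{res}, and $u_\e(x)=\e^mv(\e x-\xi)$ is a solution of \eqref{eq} with the stated bounds. It belongs to $W^{2,s}_{\rm loc}$ for every $s<\infty$.

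\smallskip
\textsf{Step 3: the number of solutions.} Let $\alpha_0$ and $\alpha_2$ be the amplitudes of $r^mw-c_*$ and $r^mz_2$. We have $\bar\phi=\beta z_2+o(r^{-\nu})$. Here $|\beta|\le C\e^a$, by \eqref{est} and because $h_W=O(r^{-\tau})$. Moving the centre of the spheres changes the mean of $v$ by $O(r^{-m-1})=o(r^{-\nu})$. Hence
\[
r^m\bar u_\e(r)=c_*+\operatorname{Re}(\alpha r^\kappa)+o(r^{-\theta/2}),\qquad\alpha=(\alpha_0+\beta\alpha_2)\e^\kappa\ne0 .
\]
The number $\alpha$ is determined by the function $u_\e$. For a given $\alpha\neq0$, the logarithmic spiral $\e\mapsto\alpha\e^{-\kappa}$ meets the line $\alpha_0+\R\alpha_2$ only countably often. So each solution arises from at most countably many $\e$.
\end{proof}

\section{Potentials without positive solutions}

In this section $V$ is smooth and nonnegative, and for some $a\in(0,1)$
\begin{equation}\label{small}
V+\jb x|\nabla V|\le\lambda_0\,a\,\jb x^{-2-a}.
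\end{equation}
The small constant $\lambda_0=\lambda_0(N,p)$ is fixed in Lemma \ref{mono}. We let $u$ be a positive $C^2$ solution of \eqref{eq}. If $N\ge4$, we also assume $u=O(|x|^{-m})$. The constants in the estimates for $u$ depend only on $N$ and $p$.

\subsection{A priori estimates}

The tools are known ones: the Lyapunov function of \cite{GS,BVV}, the regularity and blow-up arguments of \cite{Pac,WW}, the choice of good spheres of \cite{SZ,Sou}, and the counting of scales of \cite{CN}. We give the proofs, since we need them with a potential.

For a centre $x$ and $(t,\omega)\in\R\times S$, put $\psi=e^{mt}u(x+e^t\omega)$ and $U=e^{2t}V(x+e^t\omega)$. Then
\[
\psi_{tt}+\theta\psi_t+\Delta_S\psi-(\ell+U)\psi+\psi^p=0 .
\]
Define
\[
H(t)=\int_S\Big(\frac12|\nabla_S\psi|^2-\frac12\psi_t^2+\frac{\ell+U}2\psi^2-\frac{\psi^{p+1}}{p+1}\Big),\qquad f(x,r)=r^{-\theta}\int_{B_r(x)}u^{p+1}.
\]
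We have $H(-\infty)=0$. Multiplying the equation by $\psi_t$ and by $\psi$ gives
\begin{gather}
H'=\theta\int_S\psi_t^2+\frac12\int_SU_t\psi^2,\label{H1}\\
\frac{p-1}{p+1}\int_S\psi^{p+1}=2H+2\int_S\psi_t^2-\frac12(\partial_t^2+\theta\partial_t)\int_S\psi^2 .\label{H2}
\end{gather}
If $r^2V\le C$ on $B_{r}(x)$, then Caccioppoli's and H\"older's inequalities give, after averaging in $t$,
\begin{equation}\label{H3}
\min_{r/2\le e^t\le r}H(t)\le C\big(f(x,2r)+f(x,2r)^{2/(p+1)}\big).
\end{equation}

\begin{lemma}\label{mono}
Suppose that $x=0$, or that $e^T\le\jb x/2$. Then
\[
\int_{-\infty}^T\!\int_S\psi_t^2+\sup_{r\le e^{T-1}}f(x,r)\le C\big(1+H(T)_+\big).
\]
\end{lemma}

\begin{proof}
In both cases \eqref{small} gives $\int_{-\infty}^T\sup_S|U_t|\,dt\le C\lambda_0$. Consider the finite quantities
\[
D=\int_{-\infty}^T\!\int_S\psi_t^2,\qquad M=\sup_{t\le T}\int_S\psi^2,\qquad E=\sup_{t\le T-2}\int_t^{t+1}\!\!\int_S\psi^{p+1}.
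\]
By \eqref{H1}, both $\theta D$ and $\sup_{t\le T}H$ are at most $H(T)_++C\lambda_0M$. Integrating \eqref{H2} against a cutoff in $t$ gives $E\le C(H(T)_++M)$. The inequalities of H\"older and Cauchy--Schwarz give $M\le C(E^{2/(p+1)}+D)$. For small $\lambda_0$ these three facts imply $D+M+E\le C(1+H(T)_+)$. Finally,
\[
\int_{B_r(x)}u^{p+1}=\int_{-\infty}^{\log r}e^{\theta t}\int_S\psi^{p+1}\le CEr^\theta\qquad\text{for }r\le e^{T-1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{energy}
For every centre $x$,
\[
\sup_{r\le\jb x/2}f(x,r)\le C,\qquad\int_{-\infty}^{\log(\jb x/8)}\!\!\int_S\psi_t^2\le C .
\]
\end{lemma}

\begin{proof}
By \eqref{H3} and Lemma \ref{mono}, it is enough to prove $f(x,\jb x/2)\le C$.

\smallskip
\textsf{Case 1: $N\ge4$.} Take the centre $0$. Then $\psi$ is bounded, and by elliptic estimates so is $H$. Lemma \ref{mono} gives $\int_\R\int_S\psi_t^2<\infty$. So for some $t_n\to\infty$, $\psi(t_n+\cdot)$ converges in $C^1_{\rm loc}$ to a nonnegative solution of $-\Delta_S\psi+\ell\psi=\psi^p$ on $S^{N-1}$.

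By \cite[Theorem 6.1]{BVV}, positive solutions of this equation are constant when $1<p<\frac{N+1}{N-3}$ and $(p-1)\ell\le N-1$. Here $(p-1)\ell=N-2+\theta<N-1$. Hence the limit is $0$ or $c_*$, and $\limsup H(t_n)\le C(N,p)$. Lemma \ref{mono} gives $f(0,r)\le C$ for all $r$, which suffices.

\smallskip
\textsf{Case 2: $N=3$.} Fix $x_0$ and let $B=B_{\jb{x_0}/4}(x_0)$. We claim that
\begin{equation}\label{feed}
f(x,r/3)\le C\big(1+f(x,3r)\big)^{1/2}\qquad\text{whenever }B_{4r}(x)\subset B .
\end{equation}
Rescale so that $r=1$; the rescaled potential is bounded. Put $F=1+f(x,3)$. Testing the equation with the power $2p/(p-1)$ of a cutoff function gives $\int_{B_3(x)}u^p\le C$. By interpolation, $\|u^p\|_{L^s(B_3(x))}\le CF^{1/4}$ for some $s>1$ close to $1$. So $\|u\|_{W^{2,s}(B_2(x))}\le CF^{1/4}$.

By Fubini's theorem, the same $L^s$ bound holds for $u$, $\nabla u$ and $D^2u$ on some sphere of radius $e^T\in[1,2]$. Since $W^{1,s}(S^2)\subset L^2(S^2)$, we get $H(T)\le CF^{1/2}$. Lemma \ref{mono} now gives \eqref{feed}.

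Let $M$ be the supremum of $f(x,r)$ over all balls with $B_{12r}(x)\subset B$. It is finite because $u$ is continuous. For such a ball, cover $B_{9r}(x)$ by a bounded number of balls of radius $r/4$ centred in it. This gives $f(x,9r)\le CM$. By \eqref{feed}, $M\le C(1+M)^{1/2}$, so $M\le C$. As $x_0$ is arbitrary, one more covering finishes the proof.
\end{proof}

The following compactness statement will be applied to rescalings of solutions. It depends on $\theta<1$.

\begin{lemma}\label{comp}
Let $u_n>0$ be $C^2$ solutions of $-\Delta u_n+V_nu_n=u_n^p$ in an open set $\Omega$, where $V_n\ge0$ is bounded in $C^1(\Omega)$. Suppose that $\int_{B_r(y)}u_n^{p+1}\le Cr^\theta$ for all balls in $\Omega$ of radius $r\le r_0$. Then a subsequence converges in $C^1_{\rm loc}(\Omega\setminus\Sigma)$, where $\Sigma$ is relatively closed and $\mathcal H^1(\Sigma)=0$. If the limit extends to a $C^1$ function on $\Omega$, then this subsequence is locally bounded in $\Omega$.
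\end{lemma}

\begin{proof}
Suppose that $(u_n)$ is unbounded in every neighbourhood of $y$. We use the doubling argument of \cite{PQS}. Start from points tending to $y$ at which $u_n\to\infty$, along a subsequence. Move from a point $z$ to a point of $B_{u_n(z)^{-1/m}}(z)$ where $u_n>2u_n(z)$, as long as this is possible. We arrive at points $y_n\to y$ with
\[
M_n=u_n(y_n)\to\infty,\qquad u_n\le2M_n\ \text{ on }B_{M_n^{-1/m}}(y_n).
\]
Let $\psi_n$ and $H_n$ correspond to the centre $y_n$. By the gradient estimate, $mu_n+r\partial_ru_n\ge mM_n/2$ for $r\le cM_n^{-1/m}$. These radii contribute at least $c>0$ to $\iint(\partial_t\psi_n)^2$. By the energy hypothesis, the last term of \eqref{H1} contributes $O(r^2)$ on $(-\infty,\log r)$. So there is $c_0>0$ such that, for every small $r$,
\begin{equation}\label{low}
\liminf_{n\to\infty}\ \min_{r/2\le e^t\le r}H_n(t)\ge c_0 .
\end{equation}

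Pass to a subsequence for which the measures $u_n^{p+1}dy$ converge weakly. Let $\Sigma$ be the set of points near which this subsequence is unbounded. By \eqref{low} and \eqref{H3}, the limit measure gives mass at least $cr^\theta$ to $B_{3r}(y)$ for $y\in\Sigma$ and small $r$. So $\Sigma$ has locally finite $\mathcal H^\theta$ measure, and $\mathcal H^1(\Sigma)=0$. A further subsequence converges in $C^1_{\rm loc}(\Omega\setminus\Sigma)$.

Suppose that the limit is $C^1$ in $\Omega$, but that this subsequence is unbounded near some $y$. Almost every small sphere $\partial B_r(y)$ misses $\Sigma$. For such $r$ we have $\limsup H_n(\log r)\le Cr^{2m}$, which contradicts \eqref{low}.
\end{proof}

Let $A_1^*=B_4$ and $A_r^*=B_{4r}\setminus\overline{B_{r/2}}$ for $r=2,4,\dots$. Put $b_r=\inf_{A_r}u$.

\begin{proposition}\label{struct}
There are $\eta_0,K,C>0$ such that the following holds for $r=1,2,4,\dots$.

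(1) If $r^mb_r\le\eta_0$, then $u+r|\nabla u|\le Cb_r$ in $A_r$.

(2) There is a nonempty set $Z_r\subset\overline{A_r^*}$ of at most $K$ points such that
\[
u+d|\nabla u|\le Cd^{-m}\ \text{ in }A_r,\qquad d=\operatorname{dist}(\cdot,Z_r).
\]

(3) $u\le Cb_r(r/d)^m$ in $A_r$.

\noindent Moreover,
\begin{equation}\label{poh}
\int_{\R^N}\partial_1V\,u^2=0 .
\end{equation}
\end{proposition}

\begin{proof}
(1) By Harnack's inequality and the gradient estimate, it suffices to find $\eta_0$ such that $r^mb_r\le\eta_0$ implies $r^m\sup_{A_r^*}u\le1/\eta_0$. Suppose there is none. After rescaling by $r$ we obtain solutions $u_n$ in $\Omega=B_8$ or $\Omega=B_8\setminus\overline{B_{1/4}}$. On a fixed compact set their infimum tends to $0$ and their supremum to $\infty$. By the weak Harnack inequality, $u_n\to0$ in $L^1_{\rm loc}(\Omega)$. Lemmas \ref{energy} and \ref{comp} then show that a subsequence is locally bounded, a contradiction.

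(2) We first claim that there is $A>0$ with the following property. If $0<|x-y|\le\jb x/24$ and $u(y)|x-y|^m\ge A$, then for the centre $x$
\begin{equation}\label{drop}
\int_{|t-\log|x-y||<1}\int_S\psi_t^2\ge\frac1A .
\end{equation}
Otherwise, rescaling gives solutions $u_n$ in $\Omega=\{e^{-1}<|z|<e\}$ such that $\max_{|z|=1}u_n\to\infty$ and $z\cdot\nabla u_n+mu_n\to0$ in $L^2(\Omega)$. They are bounded in $H^1_{\rm loc}$, so the limit in Lemma \ref{comp} is homogeneous of degree $-m$. It is $C^1$ near a sphere $|z|=\text{const}$ that misses $\Sigma$, and hence it is $C^1$ in $\Omega$. This contradicts the last statement of Lemma \ref{comp}.

Let $x_1$ be a maximum point of $u$ on $\overline{A_r^*}$. Given $x_1,\dots,x_j$, let $x_{j+1}$ be a maximum point of $u$ on
\[
\{y\in\overline{A_r^*}:\ u(y)|y-x_i|^m\ge A\text{ for all }i\le j\},
\]
as long as this set is nonempty. The values $u(x_j)$ are nonincreasing, so $u(x_j)|x_i-x_j|^m\ge A$ for all $i\ne j$. By \eqref{drop} and Lemma \ref{energy}, for each $i$ the integers $\lfloor\log|x_i-x_j|\rfloor$, $j\ne i$, take at most $K_1=K_1(N,p)$ values. Distances larger than $\jb{x_i}/24$ add only a bounded number of values.

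A finite set with this property has at most $C_N^{K_1}$ points. Indeed, let $D$ be its diameter. Every point has a partner at distance at least $D/2$. Split the set into $C_N$ parts of diameter at most $D/6$. Each part has the same property with $K_1-1$, and induction applies.

So the selection stops after at most $K$ steps. Let $Z_r$ be the set of selected points. Then $u\le Ad^{-m}$ in $A_r^*$. Since $d\le8r$, the gradient estimate completes the proof of (2).

(3) Use (1) if $r^mb_r\le\eta_0$, and (2) otherwise.

Finally, multiply \eqref{eq} by $\partial_1u$ and by a cutoff at scale $r$. The error is at most $Cr^{-1}\int_{A_r}(|\nabla u|^2+u^{p+1}+Vu^2)\le Cr^{\theta-1}$, which tends to zero. Since also $\int_{A_r}|\nabla V|u^2\le Cr^{\theta-1}$, we obtain \eqref{poh}.
\end{proof}

\subsection{Proof of Theorem \ref{th2}}

We write $x=(x_1,x')$.

\begin{proof}[Proof of Theorem \ref{th2}(ii)]
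We have $2<\mu<N-2m<3\le N-1$. Choose $\alpha>0$ with $\mu+2\alpha<N-2m$. Let $\chi$ be smooth and nondecreasing, with $\chi=0$ on $(-\infty,0]$ and $\chi=1$ on $[1/2,\infty)$. For $0<\delta<1$ set
\[
V=\lambda V_0,\qquad V_0=\Theta\,\big(|x'|^2+\delta^2\jb x^2\big)^{-(\mu+\alpha)/2},\qquad\Theta=\jb x^\alpha\chi\big(x_1/\jb x\big).
\]
For each $\delta$, condition \eqref{small} holds with $a=\mu-2$ once $\lambda>0$ is small. Suppose that $u$ is a positive solution with $u=O(|x|^{-m})$. The constants below do not depend on $\delta$ or $\lambda$.

We have $\partial_1\Theta\ge0$ everywhere. On $E_r=A_r\cap\{x_1\ge\jb x/2\}$, which has measure at least $cr^N$, we have $\partial_1\Theta\ge cr^{\alpha-1}$. When the second factor of $V_0$ is differentiated, we use
\[
\frac{\delta^2r^2}{|x'|^2+\delta^2\jb x^2}\le\Big(\frac{\delta r}{|x'|}\Big)^\alpha\quad\text{in }A_r .
\]
This gives
\[
\partial_1V_0\ge c\,r^{-\mu-1}\mathbf 1_{E_r}-C\delta^\alpha r^{2\alpha-1}|x'|^{-\mu-2\alpha}\quad\text{in }A_r .
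\]
For $z\in\overline{A_r^*}$,
\[
\int_{A_r}|x'|^{-\mu-2\alpha}|x-z|^{-2m}dx\le Cr^{N-\mu-2\alpha-2m}.
\]
Indeed, rearrangement in $x'$ reduces this to an integral over a ball of radius $Cr$ with $z'=0$. That integral converges because $\mu+2\alpha<\min\{N-1,N-2m\}$.

By Proposition \ref{struct}(3), we conclude that
\[
\int_{A_r}\partial_1V_0\,u^2\ge r^{N-\mu-1}b_r^2\,(c-C\delta^\alpha).
\]
Fix $\delta$ with $C\delta^\alpha<c$, and then fix $\lambda$. Summing over $r$ contradicts \eqref{poh}.
\end{proof}

In dimension three the integral of $V$ over the planes $x_1=t$ tends to zero, so we cannot expect a positive contribution from every $A_r$. We show instead that one scale dominates. That scale is found by bounding $u^{p-1}$ by a small Hardy potential and comparing with the barrier \eqref{bar}.

\begin{proof}[Proof of Theorem \ref{th2}(i)]
Let $\chi\in C_c^\infty(\R^2)$ be nonnegative, supported in the unit disc, with $\int\chi=1$. Let $\eta$ be smooth and nondecreasing, with $\eta=0$ on $(-\infty,1/2]$ and $\eta=1$ on $[1,\infty)$. For $0<a\le1/4$ and $0<\delta<1$ set
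\[
V=\lambda V_0,\qquad V_0(x)=\eta(x_1)\,x_1^{-a}\,(\delta x_1)^{-2}\chi\Big(\frac{x'}{\delta x_1}\Big),
\]
with $V_0=0$ for $x_1\le1/2$. We shall choose $a$ and $\delta$ first, and $\lambda>0$ last. For small $\lambda$, condition \eqref{small} holds. Suppose that $u$ is a positive solution. Constants without subscripts do not depend on $a$, $\delta$ or $\lambda$.

\smallskip
\textsf{Step 1: another form of \eqref{poh}.} The function $h=1-G_VV$ solves $-\Delta h+Vh=0$. By \eqref{bar} and the gradient estimate,
\[
0\le1-h\le C_{a,\delta}\lambda\jb x^{-a},\qquad|\nabla h|\le C_{a,\delta}\lambda\jb x^{-1-a}.
\]
We take $\lambda':=C_{a,\delta}\lambda\le1/2$. Put $z=u/h$ and $k=z^2$. By Proposition \ref{struct}(2),
\begin{equation}\label{kout}
k+d|\nabla k|\le Cd^{-2m}\quad\text{in each }A_r .
\end{equation}
The vector field $F=(|\nabla h|^2+Vh^2)e_1-2\,\partial_1h\,\nabla h$ satisfies
\[
\operatorname{div}F=\partial_1V\,h^2,\qquad|F-Ve_1|\le C_{a,\delta}\lambda^2\jb x^{-2-a}.
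\]
So \eqref{poh} becomes $\int F\cdot\nabla k=0$; the terms at infinity vanish by \eqref{kout}. Hence
\begin{equation}\label{up}
\Big|\int V_0\,\partial_1k\Big|\le C_{a,\delta}\,\lambda\int\jb x^{-2-a}|\nabla k| .
\end{equation}

\smallskip
\textsf{Step 2: the dominant scale.} Fix a small $\eta_1\le\eta_0$. Let $R$ be the first $r\in\{1,2,4,\dots\}$ with $r^mb_r>\eta_1$, and let $R=\infty$ if there is none.

Suppose $R\ge2$. By Proposition \ref{struct}(1), $u\le C\eta_1\jb x^{-m}$ in $B_R$. So
\[
-\Delta u\le C\eta_1^{p-1}\jb x^{-2}u\quad\text{in }B_R .
\]
By \eqref{bar}, we can fix $\eta_1=\eta_1(p)$ so that $\jb x^{-m/2}$ is a strict supersolution of this linear inequality. Then $u\jb x^{m/2}$ has no local maximum in $B_R$. If $R=\infty$, this function is positive and tends to zero, which is impossible. Hence $R<\infty$, and
\[
u\le CR^{-m/2}\jb x^{-m/2}\quad\text{in }B_R .
\]

Since $-h\Delta z-2\nabla h\cdot\nabla z=u^p$ and $mp/2<3/2$, the function $\tilde z(y)=R^mz(Ry)$ satisfies
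\[
|\Delta\tilde z|\le4\lambda'|y|^{-1}|\nabla\tilde z|+C|y|^{-3/2}\quad\text{in }B_1 .
\]
Also $\tilde z+|\nabla\tilde z|\le C$ in $B_1\setminus B_{1/2}$, by Proposition \ref{struct}(1). Let $M=\sup_{B_1}|y|^{1/2}|\nabla\tilde z|<\infty$. Multiply $\tilde z$ by a cutoff equal to $1$ on $B_{1/2}$, and write the product as a Newtonian potential. Because
\[
\int_{\R^3}|y-y'|^{-2}|y'|^{-3/2}dy'=C|y|^{-1/2},
\]
we obtain $M\le C(1+\lambda'M)$. So $M\le C$ for small $\lambda$, and then $\tilde z\le C$. Thus
\begin{equation}\label{kin}
|\nabla k|\le CR^{-2m-1/2}|x|^{-1/2}\quad\text{in }B_R,\ \text{ if }R\ge2 .
\end{equation}

For every $R\ge1$, the minimum principle gives $z\ge b_R$ in $B_{2R}$. So
\begin{equation}\label{klow}
k\ge\eta_1^2R^{-2m}\quad\text{in }B_{2R}.
\end{equation}
In \eqref{up} we use \eqref{kout} on $A_r$ for $r\ge R$, and \eqref{kin} on the rest. This gives
\begin{equation}\label{up2}
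\Big|\int V_0\,\partial_1k\Big|\le C_{a,\delta}\,\lambda\,R^{-a-2m}.
\end{equation}

\smallskip
\textsf{Step 3: a lower bound for the same integral.} For a function $\varphi$ on $\R^3$ let
\[
\cM\varphi(t)=\int_{\R^2}\chi(y')\,\varphi(t,\delta ty')\,dy' .
\]
Then
\[
\int V_0\,\partial_1k=\int_0^\infty\eta(t)t^{-a}\cM\partial_1k\,dt,\qquad\big|(\cM k)'-\cM\partial_1k\big|\le\delta\,\cM|\nabla k| .
\]
For $r\ge1/2$, estimate \eqref{kout} implies
\begin{equation}\label{tube}
\int_r^{2r}\cM k\,\frac{dt}t\le Cr^{-2m},\qquad\delta\int_r^{2r}\cM|\nabla k|\,dt\le C\delta^{\theta}r^{-2m}.
\end{equation}
The first bound holds on each ray separately, because $2m<1$. For the second, note that the integral of $|x-x_0|^{-2m-1}$ along a line at distance $\varrho$ from $x_0$ is $C\varrho^{-2m}$. Averaging over parallel lines through a disc of radius $2\delta r$ gives at most $C(\delta r)^{-2m}$, and $1-2m=\theta$.

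Let $s\in(0,1/2)$, $T=\max\{1,sR\}$ and $\omega(t)=\eta(t/T)t^{-a}$. If $T=1$, then $\omega(t)=\eta(t)t^{-a}$. If $T>1$, the difference is supported in $[1/2,T]$, and \eqref{kin} applies. In both cases
\[
\Big|\int\big(\eta(t)t^{-a}-\omega\big)\cM\partial_1k\,dt\Big|\le Cs^{1/2}T^{-a}R^{-2m}.
\]
Next, $\omega'=T^{-1}\eta'(t/T)t^{-a}-a\omega/t$. We integrate by parts and use \eqref{klow} and \eqref{tube}:
\begin{align*}
-\int\omega\,\cM\partial_1k\,dt&\ge\int\omega'\cM k\,dt-\delta\int\omega\,\cM|\nabla k|\,dt\\
&\ge\eta_1^2T^{-a}R^{-2m}-C(a+\delta^\theta)T^{-a-2m}.
\end{align*}
Since $T\ge sR$, we arrive at
\[
-\int V_0\,\partial_1k\ge T^{-a}R^{-2m}\Big(\eta_1^2-Cs^{1/2}-Cs^{-2m}(a+\delta^\theta)\Big).
\]
Choose $s$, and then $a$ and $\delta$, depending only on $p$, so that the bracket is at least $\eta_1^2/2$. As $T\le R$,
\[
-\int V_0\,\partial_1k\ge\frac{\eta_1^2}2R^{-a-2m}.
\]
This contradicts \eqref{up2} once $\lambda$ is small, depending only on $p$. So Theorem \ref{th2}(i) holds with $\mu=2+a$.
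\end{proof}

\end{document}
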